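\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\kk}{\mathbf k}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcA}{\mathcal A}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title[On null vectors of the universal pairing]{On null vectors of the universal pairing for \texorpdfstring{$2$}{2}-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

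\begin{abstract}
Khovanov, Krushkal and Nicholson showed that two $2$-complexes with isomorphic fundamental groups and equal Euler characteristics can be deformed so that their difference has square zero under gluing along a graph. We replace the isomorphism by a strictly weaker condition on splittings of the two groups, and prove that the new hypothesis is both necessary and sufficient. Consequently the universal pairing does not detect the fundamental group, and stabilization by $2$-spheres does not make it positive. We also construct null vectors which are not nilpotent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The universal pairing of \cite{FKNSWW} glues formal linear combinations of manifolds along a common boundary. A vector $x$ is {\em null} if $\langle x,x\rangle=0$, and the pairing is {\em positive} if it has no non-zero null vectors. Every unitary TQFT vanishes on null vectors, so they describe distinctions which such theories cannot make. Positivity holds up to dimension $3$ \cite{CFW, FKNSWW} and fails from dimension $4$ onwards \cite{FKNSWW, KT}.

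Khovanov, Krushkal and Nicholson \cite{KKN} studied the analogous pairing for $2$-complexes up to $3$-deformation. Here the boundary is a subgraph $\Gamma$, gluing along $\Gamma$ is a commutative product $x\cdot y$, and $\langle x,y\rangle$ is this product with $\Gamma$ forgotten. Their main result \cite[Theorem 4.1]{KKN} starts from $2$-complexes with $\pi_1(L_1)\cong\pi_1(L_2)$ and $\chi(L_1)=\chi(L_2)$. It produces $2$-deformations $L_1',L_2'$ of them, with a common boundary, such that $x=L_1'-L_2'$ satisfies $x\cdot x=0$. They deduce that the pairing is not positive for $\Gamma=\vee^n\Sp^1$, $n\geq 3$. All of these null vectors become zero after wedging with $2$-spheres. One may therefore ask whether null vectors only reflect the failure of cancellation of $\Sp^2$, and for which pairs $L_1,L_2$ such a vector $x$ exists.

We answer both questions, allowing any subgraph as the boundary, as in \cite[Definition 6.1]{KKN}. Call two groups {\em twins} if they split as finite graphs of finitely generated groups, with the same vertex groups and the same edge groups, so that corresponding edge maps are conjugate in each of the two groups (Definition \ref{def: twins}). Isomorphism is the case of one vertex and no edges. Our main result, Theorem \ref{thm: main}, is the following criterion.

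\begin{quote}
{\em Two connected $2$-complexes can be $2$-deformed and given a common boundary so that their difference has square zero if and only if they have the same Euler characteristic and their fundamental groups are twins.}
\end{quote}

The criterion is unchanged if the difference is only required to be nilpotent. Sufficiency extends the argument of \cite{KKN} from sliding relators to sliding the edges of a graph of groups. Necessity is a cancellation theorem for amalgamated products over arbitrary finitely generated subgroups. Its proof uses the JSJ decompositions of Guirardel--Levitt \cite{GL2} and the deformation theorem of Forester \cite{Fo}.

Twins need not be isomorphic. In Corollary \ref{cor: positivity} we obtain null vectors whose two terms have different fundamental groups, whenever $\Gamma$ contains a circle. In particular, for every $n\geq1$ the pairing for $\vee^n\Sp^1$ is not positive, even on stable homotopy types. Combined with recent examples of Nicholson \cite{Ni}, this shows that the pairing on $3$-deformation types is positive only when the boundary is empty.

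Section \ref{sec: classes} makes the criterion explicit in two cases. For torsion-free hyperbolic groups the hypothesis of \cite{KKN} is necessary. For virtually free groups the exact hypothesis is an isomorphism of profinite completions, and it is exact for the weaker equation $\langle x,x\rangle=0$ as well. We do not characterize this weaker equation for all groups. Section \ref{sec: null} shows that in general it lies strictly between the twin condition and isomorphism of profinite completions.

\section{2-complexes and graphs of groups}\label{sec: background}

All complexes are finite CW complexes. A {\em $d$-deformation} is a sequence of elementary expansions and collapses which use cells of dimension at most $d$; see \cite{HM}. We begin with two standard facts in the form needed below.

\begin{lemma}\label{lem: reglue}
Let $X,Y$ be $2$-complexes, let $Y_0\subset Y$ be a subgraph, and let $f,g\colon Y_0\to X$ be homotopic cellular maps. Then $X\cup_fY$ and $X\cup_gY$ are related by a $3$-deformation fixing $X$.
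\end{lemma}

\begin{proof}
If $h$ is a cellular homotopy from $f$ to $g$, then $X\cup_h(Y\times I)$ collapses to each of them.
\end{proof}

Write $\pi(X,P)$ for the fundamental groupoid of $X$ on a set of vertices $P$. We use the van Kampen theorem for these groupoids \cite{Br}. A {\em rose} is a graph with one vertex. The next lemma is the Tietze theorem with several base points, and its proof is that of \cite[Lemmas 4.2 and 4.3]{KKN}.

\begin{lemma}\label{lem: tietze}
Let $\Gamma$ be a non-empty disjoint union of roses with vertex set $P$, and let $A,B$ be connected $2$-complexes containing $\Gamma$. Suppose that $\chi(A)=\chi(B)$ and that $\pi(A,P)\cong\pi(B,P)$ under $\pi(\Gamma,P)$. Then for all large $m$ there is a $3$-deformation from $A\vee^m\Sp^2$ to $B\vee^m\Sp^2$ fixing $\Gamma$.
\end{lemma}

\begin{proof}
Contracting a spanning forest with one point of $P$ in each tree is a $3$-deformation fixing $\Gamma$, so we may assume that $A$ and $B$ have vertex set $P$. Identify their groupoids. For each edge of $B$ outside $\Gamma$, expand $A$ by a copy of this edge and a $2$-cell which equates it to a path in $A$ representing the same arrow. Expand $B$ in the same way. The two complexes now have the same $1$-skeleton, the same null-homotopic edge loops, and the same number $m$ of $2$-cells. By Lemma \ref{lem: reglue} their union along the $1$-skeleton deforms both to $A\vee^m\Sp^2$ and to $B\vee^m\Sp^2$.
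\end{proof}

We refer to \cite{Se} for Bass--Serre theory. In this paper a {\em splitting} of a group $G$ is an identification of $G$ with the fundamental group of a finite connected graph $\GG$ of finitely generated groups. Thus $\GG$ has vertex groups $V_p$, $p\in P$, and edge groups $C_e$, $e\in E$, and each $C_e$ has two embeddings $a_e^-,a_e^+$ into vertex groups. Regard $V=\coprod_pV_p$ as a groupoid with object set $P$. The {\em fundamental groupoid} $\Pi(\GG)$ is obtained from $V$ by adjoining arrows $t_e$ with relations
\[
t_e\,a_e^-(z)\,t_e^{-1}=a_e^+(z),\qquad z\in C_e .
\]
Its group of loops at any object is isomorphic to $G$. Two homomorphisms $C\to V_p$ and $C\to V_q$ are {\em fused in $\GG$} if they are conjugate by an arrow of $\Pi(\GG)$. Equivalently, they are conjugate as homomorphisms to $G$. We denote conjugacy of homomorphisms by $\sim$.

\begin{definition}\label{def: twins}
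Let $\GG_1,\GG_2$ be splittings with the same vertex groups $V_p$ and the same edge groups $C_e$, and with edge maps $a_e^\pm$ and $b_e^\pm$ respectively. The endpoints of $e$ in the two graphs may differ. The splittings are {\em twins} if, for each $e$, the four maps $a_e^-,a_e^+,b_e^-,b_e^+$ are fused to one another in $\GG_1$ and also in $\GG_2$. Two groups are {\em twins} if they have twin splittings.
\end{definition}

\begin{remark}\label{rem: twins}
\hfill
\begin{enumerate}[label=(\roman*)]
\item Let $\phi$ be an automorphism of a finitely presented group $W$, of finite order $m$ in $\operatorname{Out}(W)$, and let $q$ be prime to $m$. Then $W\rtimes_\phi\Z$ and $W\rtimes_{\phi^q}\Z$ are twins, with one vertex and one edge. Non-isomorphic pairs of this form were found by Baumslag \cite{Ba} for finite $W$ and by Hempel \cite{He} for surface groups, as examples of groups with the same finite quotients.
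\item For twin splittings there are functors $\alpha\colon\Pi(\GG_1)\to\Pi(\GG_2)$ and $\beta\colon\Pi(\GG_2)\to\Pi(\GG_1)$ fixing $V$. For $\alpha(t_e)$ take any arrow conjugating $a_e^-$ to $a_e^+$, and define $\beta$ similarly. Hence the same pairs of homomorphisms are fused in $\GG_1$ and in $\GG_2$. Finite subgroups are conjugate into vertex groups, so twins have the same number of conjugacy classes of elements of order two.
\end{enumerate}
\end{remark}

A subgroup is {\em elliptic} in a $G$-tree if it fixes a vertex, and elliptic in a splitting if it is elliptic in the Bass--Serre tree. Given subgroups $H_1,\dots,H_r$ of $G$, call a $G$-tree {\em admissible} if every $H_j$ is elliptic and every edge stabilizer is conjugate into some $H_j$. Actions on trees are always without inversions.

\begin{theorem}[Guirardel--Levitt]\label{thm: jsj}
If $G$ is finitely presented and $H_1,\dots,H_r$ are finitely generated, then $G$ has a splitting whose tree is admissible and whose vertex groups are elliptic in every admissible tree.
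\end{theorem}

This is a case of \cite[Theorem 2.20]{GL2}. That theorem provides a JSJ tree with finitely generated edge stabilizers, relative to the $H_j$, over any family closed under conjugation and passage to subgroups. Take the family of subgroups conjugate into some $H_j$. Its members are elliptic in every admissible tree. So all minimal admissible trees are universally elliptic, and by definition the JSJ tree dominates them. A non-minimal tree may be replaced by a minimal subtree. The vertex groups are finitely generated because $G$ and the edge groups are.

Define the {\em Euler class} of a splitting $\GG$ of $G$ by
\[
\epsilon(\GG)=\sum_{p\in P}[V_p]-\sum_{e\in E}[C_e].
\]
It lies in the free abelian group on the conjugacy classes of subgroups of $G$. Related invariants are discussed in \cite[Section 4]{GL1}.

\begin{lemma}\label{lem: euler}
Two splittings of $G$ with the same elliptic subgroups have the same Euler class.
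\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{Fo}, two cocompact $G$-trees with the same elliptic subgroups are related by finitely many collapse moves and their inverses. A collapse move deletes an edge $e$ which is not a loop, together with an endpoint $p$ such that $C_e=V_p$. It leaves all other vertex and edge groups unchanged up to conjugacy, so it preserves $\epsilon$.
\end{proof}

\section{The universal pairing with a graph as boundary}\label{sec: pairing}

Fix a non-zero commutative ring $\kk$ and a finite graph $\Gamma$, not necessarily connected. Following \cite[Definitions 3.1 and 6.1]{KKN}, let $\mcK_\Gamma$ be the set of $2$-complexes containing $\Gamma$ as a subcomplex, up to $3$-deformations fixing $\Gamma$. For $\Gamma=\vee^n\Sp^1$, $n\geq 1$, it is denoted $\mcK_n$. The product $A\cdot B=A\cup_\Gamma B$ makes $\mcK_\Gamma$ a commutative monoid, and forgetting $\Gamma$ after multiplying gives the universal pairing
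\[
\langle\,,\rangle\colon\kk\mcK_\Gamma\times\kk\mcK_\Gamma\longrightarrow\kk\mcK_\emptyset .
\]
When $\kk=\C$ one may also conjugate the coefficients of the second argument. Our null vectors have integer coefficients, so this does not affect them.

\begin{definition}\label{def: pairs}
Connected $2$-complexes $L_1,L_2$ form a {\em square-zero pair} if there are a graph $\Gamma$ and $L_1',L_2'\in\mcK_\Gamma$ such that $L_i'$ is $2$-deformation equivalent to $L_i$ and $x=L_1'-L_2'$ satisfies $x\cdot x=0$. They form a {\em null pair} if the same holds with $\langle x,x\rangle=0$ in place of $x\cdot x=0$.
\end{definition}

Every square-zero pair is a null pair. The following lemma reduces the construction of such pairs to group theory.

\begin{lemma}\label{lem: discs}
Let $\Gamma$ be a non-empty disjoint union of roses with vertex set $P$, and let $A_1,A_2\in\mcK_\Gamma$ be connected with $\chi(A_1)=\chi(A_2)$. Expand $A_i$ to $L_i'$ by wedging $m$ discs at a fixed point of $P$, and add their boundary circles to $\Gamma$. For large $m$, the vector $x=L_1'-L_2'$ has the following properties.
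\begin{enumerate}[label=\normalfont(\roman*)]
\item If the groupoids $\pi(A_i\cdot A_j,P)$, $i,j\in\{1,2\}$, are isomorphic under $\pi(\Gamma,P)$, then $x\cdot x=0$.
\item If the groups $\pi_1(A_i\cdot A_j)$, $i,j\in\{1,2\}$, are isomorphic, then $\langle x,x\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $L_i'\cdot L_j'$ each new circle bounds two discs. Contract the attaching map of the second disc across the first. By Lemma \ref{lem: reglue} this deforms $L_i'\cdot L_j'$, fixing the enlarged boundary, to the wedge of $(A_i\cdot A_j)\vee^m\Sp^2$ with $m$ discs bounded by the new circles. In case (i), Lemma \ref{lem: tietze} shows that the class of this complex is independent of $i,j$. In case (ii) the same holds after forgetting the boundary, by Lemma \ref{lem: tietze} applied to a single base point.
\end{proof}

In the other direction, a necessary condition comes from the finite group TQFTs, which are used for $3$-manifolds in \cite{CFW}. We write $\widehat G$ for the profinite completion of $G$.

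\begin{lemma}\label{lem: profinite}
Suppose that $2\neq0$ in $\kk$. If $L_1,L_2$ form a null pair, with fundamental groups $G_1,G_2$, then $\chi(L_1)=\chi(L_2)$ and $\widehat G_1\cong\widehat G_2$.
\end{lemma}

\begin{proof}
Comparing coefficients in $\langle x,x\rangle=0$ gives
\begin{equation}\label{eq: three}
\langle L_1',L_1'\rangle=\langle L_1',L_2'\rangle=\langle L_2',L_2'\rangle .
\end{equation}
Hence $\chi(L_1)=\chi(L_2)$. If $\Gamma$ is empty then $L_1'=L_2'$. Otherwise let $P$ contain one vertex of each component of $\Gamma$, and let $Q$ be a finite group. A connected complex $X\supset P$ admits exactly $|Q|^{|P|-1}|\Hom(\pi_1X,Q)|$ functors $\pi(X,P)\to Q$.

For a functor $f\colon\pi(\Gamma,P)\to Q$, let $n_i(f)$ be the number of its extensions to $\pi(L_i',P)$. By van Kampen's theorem and \eqref{eq: three}, the sum $\sum_fn_i(f)n_j(f)$ is independent of $i,j$. So $\sum_f(n_1(f)-n_2(f))^2=0$, and $n_1=n_2$. Summing over $f$ gives $|\Hom(G_1,Q)|=|\Hom(G_2,Q)|$. By induction on $|Q|$ the numbers of epimorphisms agree too. Finitely generated groups with the same finite quotients have isomorphic profinite completions \cite{DFPR}.
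\end{proof}

\section{The universal pairing, nilpotent vectors and twins}\label{sec: main}

The following theorem replaces the hypothesis of \cite[Theorem 4.1]{KKN} by a necessary and sufficient one.

\begin{theorem}\label{thm: main}
For connected $2$-complexes $L_1,L_2$ the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\chi(L_1)=\chi(L_2)$, and $\pi_1(L_1)$ and $\pi_1(L_2)$ are twins.
\item $L_1,L_2$ form a square-zero pair.
\item There are a graph $\Gamma$ and $A_1,A_2\in\mcK_\Gamma$ such that $A_i$ is homotopy equivalent to $L_i$ and $A_1-A_2$ is nilpotent in $\kk\mcK_\Gamma$.
\end{enumerate}
If the twin splittings in {\rm(i)} have $r$ vertices, the boundary in {\rm(ii)} may be taken to be a disjoint union of $r$ roses.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Put $G_i=\pi_1(L_i)$. It is clear that (ii) implies (iii).

\medskip\noindent
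{\em (i) implies (ii).} Let $\GG_1,\GG_2$ be twin splittings of $G_1,G_2$, and put $\Pi_i=\Pi(\GG_i)$. For $p\in P$ take a rose with vertex $p$ whose edges correspond to generators of $V_p$. If $\Gamma$ is the disjoint union of these roses, we have a surjection $\pi(\Gamma,P)\to V$.

Choose an equivalence of groupoids $\Pi_i\to G_i$, and realize the composite $\pi(\Gamma,P)\to V\to\Pi_i\to G_i$ by a cellular map $\Gamma\to L_i$ sending $P$ to the base point. Let $A_i\in\mcK_\Gamma$ be the mapping cylinder. It is obtained from $L_i$ by expansions of dimension at most $2$. The groupoids $\pi(A_i,P)$ and $\Pi_i$ have the same objects and both map fully faithfully to $G_i$, so they are isomorphic under $\pi(\Gamma,P)$. By van Kampen's theorem,
\[
\pi(A_i\cdot A_j,P)\cong\Pi_i*_V\Pi_j .
\]

Now $\Pi_1*_V\Pi_2$ is obtained from $\Pi_1$ by adjoining arrows $s_e$ which conjugate $b_e^-$ to $b_e^+$. Since the edge maps are fused in $\GG_1$, there are arrows $u_e^\pm$ of $\Pi_1$ which conjugate $a_e^\pm$ to $b_e^\pm$. Make the invertible change of generators
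\[
t_e'=(u_e^+)^{-1}s_e\,u_e^- .
\]
The relations then say exactly that $t_e'$ conjugates $a_e^-$ to $a_e^+$. Thus $\Pi_1*_V\Pi_2\cong\Pi_1*_V\Pi_1$ under $V$. By symmetry $\Pi_1*_V\Pi_2\cong\Pi_2*_V\Pi_2$ under $V$. Lemma \ref{lem: discs}(i) gives (ii), together with the last assertion of the theorem.

\medskip
For the converse we need a way to recognize twins. In the next lemma $D$ is a group, $\mcA$ is a family of subgroups of $D$ closed under conjugation and passage to subgroups, and
\[
\iota_{i,l}\colon G_i\to D\qquad(i=1,2;\ l=1,\dots,k)
\]
are injective homomorphisms, where $k\geq1$. A homomorphism to $D$ is {\em small} if its image is in $\mcA$. A homomorphism $c$ to $G_i$ is {\em small} if some $\iota_{i,l}c$ is small. A subgroup is small if its inclusion is.

\begin{lemma}\label{lem: matching}
Let $\GG_i$ be a splitting of $G_i$, $i=1,2$. Assume the following.
\begin{enumerate}[label=\normalfont(\alph*)]
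\item For small $c\colon C\to G_i$ the conjugacy class of $\iota_{i,l}c$ is independent of $l$. For each group $C$ this gives a bijection between the conjugacy classes of small homomorphisms $C\to G_i$ and those of small homomorphisms $C\to D$.
\item The edge groups of $\GG_i$ are small, and the small subgroups of $G_i$ are elliptic in $\GG_i$.
\item $\sum_l(\iota_{1,l})_*\epsilon(\GG_1)=\sum_l(\iota_{2,l})_*\epsilon(\GG_2)$.
\end{enumerate}
Then $G_1$ and $G_2$ are twins.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: matching}]
By (b), a finitely generated small subgroup $S\leq G_i$ is conjugate into a vertex group. We may attach a leaf at that vertex, with the new edge and the new vertex both carrying $S$. This changes neither the fundamental group nor the Euler class, and it preserves (b). For each small vertex group of the original $\GG_2$, use (a) to add to $\GG_1$ a leaf whose group has the same conjugacy class in $D$. Do the same with the indices exchanged. The small vertex groups of $\GG_1$ and $\GG_2$ are now in a bijection preserving conjugacy classes in $D$, so their contributions to (c) cancel.

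The remaining terms of (c) which lie in $\mcA$ are the classes of the edge groups, each counted $-k$ times. Hence the edges of $\GG_1$ and $\GG_2$ are also in a bijection preserving conjugacy classes in $D$.

The terms outside $\mcA$ come from the vertex groups which are not small. Equation (c) gives a bijection between pairs $(v,l)$ and pairs $(w,m)$, where $v,w$ are such vertices of $\GG_1,\GG_2$, under which $\iota_{1,l}(V_v)$ is conjugate to $\iota_{2,m}(V_w)$. Join $v$ to $w$ once for each matched pair. This is a $k$-regular bipartite multigraph, so it has a perfect matching by Hall's theorem.

All vertices and all edges have now been matched. Identify the matched groups by means of the conjugations in $D$. We obtain common vertex groups $V_p$, with inclusions $j_i\colon V_p\to G_i$ such that
\begin{equation}\label{eq: vertex}
\iota_{1,l}\,j_1\sim\iota_{2,m}\,j_2\quad\text{on }V_p,\quad\text{for some $l,m$ depending on $p$.}
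\end{equation}
We also obtain common edge groups $C_e$, such that $j_1a_e^\pm$ and $j_2b_e^\pm$ determine a single conjugacy class $\gamma_e$ of small homomorphisms $C_e\to D$.

Let $c$ be any homomorphism to a vertex group. By \eqref{eq: vertex} and (a), $j_1c$ is small if and only if $j_2c$ is, and then they determine the same class in $D$. Therefore $j_1b_e^\pm$ and $j_2a_e^\pm$ are small and also determine $\gamma_e$. The injectivity in (a) shows that the four edge maps of $e$ are conjugate in $G_1$ and in $G_2$.
\end{proof}

\noindent
{\em (iii) implies (i).} First we show that $A_1^k=A_2^k$ for some $k\geq1$. We may replace $\kk$ by a residue field. In characteristic $\ell>0$, use $(A_1-A_2)^k=A_1^k-A_2^k$ for a large power $k$ of $\ell$. In characteristic $0$, the relation $(A_1-A_2)^N=0$ holds over $\Z$ and can be reduced modulo $2$.

If $\Gamma$ is empty then $A_1=A_2$, and we are done. Otherwise let $\Gamma_p$, $p\in P$, be the components of $\Gamma$. Since $\chi(A_i^k)=k\chi(A_i)-(k-1)\chi(\Gamma)$, the Euler characteristics of $L_1$ and $L_2$ agree. Use a homotopy equivalence $A_1^k\to A_2^k$ fixing $\Gamma$ to identify the two fundamental groups with one group $D$. The inclusions of the $k$ copies of $A_i$, the folding map $A_i^k\to A_i$, and the inclusions of $\Gamma_p$ give homomorphisms
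\[
\iota_{i,l}\colon G_i\to D,\quad \rho_i\colon D\to G_i,\quad
h_{i,p}\colon\pi_1\Gamma_p\to G_i,\quad h_p\colon\pi_1\Gamma_p\to D,
\]
defined up to conjugacy. They satisfy
\begin{equation}\label{eq: fold}
\rho_i\iota_{i,l}\sim\id,\qquad\iota_{i,l}h_{i,p}\sim h_p,\qquad\rho_ih_p\sim h_{i,p}.
\end{equation}
In particular the $\iota_{i,l}$ are injective, and $h_p,h_{1,p},h_{2,p}$ have a common kernel. Let $H_p$ be the quotient of $\pi_1\Gamma_p$ by this kernel. It is finitely generated, and we view it as a subgroup of $D$, $G_1$ and $G_2$ through these maps. Admissibility will refer to the subgroups $H_p$. Let $\mcA$ consist of the subgroups of $D$ conjugate into some $H_p$. We check the hypotheses of Lemma \ref{lem: matching}.

Suppose that $c\colon C\to G_i$ is small, so that $\iota_{i,l}c\sim h_pc_0$ for some $l$, $p$ and $c_0\colon C\to H_p$. Applying $\rho_i$ gives $c\sim h_{i,p}c_0$, and then $\iota_{i,m}c\sim h_pc_0$ for every $m$. The map in (a) is thus well defined. It is surjective because $h_pc_0$ comes from $h_{i,p}c_0$, and it is injective because $\rho_i$ gives a left inverse. We also see that the small subgroups of $G_i$ are exactly those conjugate into some $H_p$. Let $\GG_i$ be the splitting of $G_i$ provided by Theorem \ref{thm: jsj}. It is admissible, which is condition (b).

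It remains to prove (c). By van Kampen's theorem, the decomposition of $A_i^k$ into $k$ copies of $A_i$ gives a splitting of $D$ over a complete bipartite graph. It has a vertex carrying $H_p$ for each $p$, and $k$ vertices carrying $G_i$. Each edge at the vertex $p$ carries $H_p$. Since the $H_p$ are elliptic in $\GG_i$, we may refine this splitting by replacing each vertex carrying $G_i$ with a copy of $\GG_i$. The result is an admissible splitting $\HH_i$ of $D$, and
\begin{equation}\label{eq: refined}
\epsilon(\HH_i)=\sum_{l=1}^k(\iota_{i,l})_*\epsilon(\GG_i)-(k-1)\sum_{p\in P}[H_p].
\end{equation}

We claim that $\HH_1$ and $\HH_2$ have the same elliptic subgroups. Let $G_1$ act on the tree of $\HH_2$ through $\iota_{1,l}$. The $H_p$ are elliptic by \eqref{eq: fold}. The edge stabilizers are small subgroups of $G_1$, so each is conjugate {\em in $G_1$} into some $H_p$. This $G_1$-tree is therefore admissible, and the vertex groups of $\GG_1$ are elliptic in it by Theorem \ref{thm: jsj}. As this holds for every $l$, all vertex groups of $\HH_1$ are elliptic in $\HH_2$. The claim follows by symmetry.

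Lemma \ref{lem: euler} now gives $\epsilon(\HH_1)=\epsilon(\HH_2)$, and (c) follows from \eqref{eq: refined}. By Lemma \ref{lem: matching}, $G_1$ and $G_2$ are twins.
\end{proof}

\begin{remark}\label{rem: main}
\hfill
\begin{enumerate}[label=(\roman*)]
\item In \cite[Theorem 4.1]{KKN} the boundary is the whole $1$-skeleton. With that restriction $\pi_1(L\cdot L)=\pi_1(L)$, so the groups must be isomorphic. The new pairs require $1$-cells outside the boundary.
\item When $r=1$ the vector $x$ lies in $\kk\mcK_n$ for some $n$. For general $r$, identifying the vertices of the roses gives a square-zero vector in $\kk\mcK_n$ for the pair $L_1\vee^{r-1}\Sp^1$, $L_2\vee^{r-1}\Sp^1$. We do not claim that the boundary can always be made connected without these circles.
\item The proof that (iii) implies (i) uses only Euler characteristics and fundamental groups relative to $\Gamma$. So the theorem is unchanged if $\mcK_\Gamma$ is defined using simple homotopy equivalence, homotopy equivalence or stable homotopy equivalence relative to $\Gamma$. The same implication holds for complexes of any dimension.
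\item The proof also applies to arbitrary nilpotent vectors. Let $\overline{\mcK}$ be the quotient of $\mcK_\Gamma$ in which $A$ and $B$ are identified if $A^k=B^k$ for some $k\geq1$. This monoid is torsion-free, so its algebra over a field is reduced \cite[\S9]{Gi}. Hence, over a field, a nilpotent linear combination of connected complexes is a linear combination of differences $A-B$ with $A^k=B^k$. In each such difference the Euler characteristics agree and the fundamental groups are twins.
\end{enumerate}
\end{remark}

The next result extends \cite[Corollary 4.5]{KKN}, which treats $\vee^n\Sp^1$ for $n\geq3$.

\begin{cor}\label{cor: positivity}
Let $\Gamma$ be a finite graph.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $\Gamma$ contains a circle, there are connected $A,B\in\mcK_\Gamma$ with $(A-B)^2=0$ and $\pi_1(A)\not\cong\pi_1(B)$. So the pairing is not positive even on stable homotopy types.
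\item The pairing on $\C\mcK_\Gamma$ is positive if and only if $\Gamma$ is empty.
\end{enumerate}
\end{cor}

\begin{proof}
(i) For $q=3,9$ let $K_q\in\mcK_1$ be the complex of the presentation
\[
\langle\, a,t\mid a^{11},\ tat^{-1}a^{-q}\,\rangle ,
\]
with boundary the circle $a$. The two groups are twins by Remark \ref{rem: twins}(i), and here the sliding can be done without adding discs to the boundary. Indeed, $K_q$ is obtained from the circle by attaching a disc along $a^{11}$ and an annulus along $a$ and $a^q$. Since $3^2=9$ and $9^3\equiv3\pmod{11}$, the loops $a^3$ and $a^9$ are freely homotopic in $K_3$ and in $K_9$. Applying Lemma \ref{lem: reglue} to one annulus at a time gives
\[
K_3\cdot K_3=K_3\cdot K_9=K_9\cdot K_9 .
\]
The torsion subgroup of $\pi_1(K_q)$ is $\Z/11$, and the generators of the infinite cyclic quotient act on it by $q^{\pm1}$. These multipliers are $\{3,4\}$ for $q=3$ and $\{9,5\}$ for $q=9$, so the groups are not isomorphic.

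For general $\Gamma$, subdivide $a$ and identify it with a circle in $\Gamma$. Then join up the components of $\Gamma$ by arcs outside the boundary, in the same way for both values of $q$. The three products remain equal. The fundamental groups become $\pi_1(K_q)*F$ for a fixed free group $F$, and they are distinct by uniqueness of the Grushko decomposition.

(ii) The algebra $\C\mcK_\emptyset$ is a polynomial ring on the classes of connected complexes, so its pairing is positive. Now let $\Gamma\neq\emptyset$. For a connected complex $K$, let $K^\Gamma\in\mcK_\Gamma$ be obtained by joining $K$ to a fixed vertex of $\Gamma$ with an arc. The end of the arc can be moved by Lemma \ref{lem: reglue}. Hence $K^\Gamma$ depends only on the $3$-deformation type of $K$, and $K^\Gamma\cdot L^\Gamma=(K\vee L)^\Gamma$.

By \cite[Proposition 3.2]{Ni} there are connected $2$-complexes $X,Y$ such that $X\vee\Sp^2\not\simeq Y\vee\Sp^2$, while $X\vee^2\Sp^2$ and $Y\vee^2\Sp^2$ are related by a $3$-deformation. Put $A=(X\vee\Sp^2)^\Gamma$ and $B=(Y\vee\Sp^2)^\Gamma$. Each of $A\cdot A$, $A\cdot B$, $B\cdot B$ equals $(X\vee Y\vee^2\Sp^2)^\Gamma$. Collapsing $\Gamma$ to a point shows that $A\neq B$.
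\end{proof}

\section{Hyperbolic and virtually free fundamental groups}\label{sec: classes}

We now identify the square-zero pairs for two classes of groups. Virtually free groups with isomorphic profinite completions need not be isomorphic, as the groups $\pi_1(K_q)$ show; see \cite{GZ} for a systematic study.

\begin{theorem}\label{thm: classes}
Let $L_1,L_2$ be connected $2$-complexes with $\chi(L_1)=\chi(L_2)$ and with fundamental groups $G_1,G_2$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $G_1,G_2$ are torsion-free hyperbolic, then $L_1,L_2$ form a square-zero pair if and only if $G_1\cong G_2$.
\item If $G_1,G_2$ are virtually free, then $L_1,L_2$ form a square-zero pair if and only if $\widehat G_1\cong\widehat G_2$. When $2\neq0$ in $\kk$, this holds if and only if they form a null pair.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: classes}]
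By Theorem \ref{thm: main}, being a square-zero pair does not depend on $\kk$. In view of that theorem and Lemma \ref{lem: profinite}, it suffices to prove the two lemmas below. The hypothesis of the first holds for torsion-free hyperbolic groups.

\begin{lemma}\label{lem: hyperbolic}
Let $G_1,G_2$ be twins in which the centralizer of every non-trivial element is infinite cyclic. Then $G_1\cong G_2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: hyperbolic}]
Let $\GG_1,\GG_2$ be twin splittings. Suppose that an arrow conjugates a non-trivial element of a vertex group into a vertex group. That element fixes the corresponding geodesic in the Bass--Serre tree, so a reduced word for the arrow involves only edges with non-trivial group. Delete the edges with trivial group from both splittings. It follows that the remaining components have the same vertex sets and edge sets, and that corresponding components are twins. Each $G_i$ is the free product of the groups of these components and a free group whose rank is independent of $i$. So we may assume that all $C_e$ are non-trivial.

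Let $\gamma$ be an endofunctor of $\Pi(\GG_1)$ fixing $V$. We first note that $\gamma$ fixes the centralizer $\langle y\rangle$ of any non-trivial $c\in V_p$. Indeed, if $c=y^m$ then $\gamma(y)^m=c$. So $\gamma(y)$ lies in the infinite cyclic group $\langle y\rangle$, and it equals $y$.

The arrows $t_e$ and $\gamma(t_e)$ both conjugate $a_e^-$ to $a_e^+$. Thus $\gamma(t_e)=t_ez_e$, where $z_e$ centralizes $a_e^-(C_e)\neq1$. The rule $t_e\mapsto t_ez_e^{-1}$ defines another endofunctor fixing $V$. Both functors fix every $z_e$ by the previous paragraph, so they are mutually inverse. Hence every such $\gamma$ is an automorphism, and the same is true for $\Pi(\GG_2)$. For the functors of Remark \ref{rem: twins}(ii), both $\beta\alpha$ and $\alpha\beta$ are therefore automorphisms, and $\alpha$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem: vfree}
Finitely generated virtually free groups $G_1,G_2$ with $\widehat G_1\cong\widehat G_2$ are twins.
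\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: vfree}]
A finitely generated virtually free group $G$ embeds in $\widehat G$ and has a splitting with finite vertex groups. We use three further facts.
\begin{enumerate}
\item Finite subgroups of $\widehat G$ are conjugate into $G$, and finite subgroups of $G$ which are conjugate in $\widehat G$ are conjugate in $G$; see \cite[Proposition 5.10]{BP}.
\item For finite $C\leq G$, the normalizer $N_G(C)$ is dense in $N_{\widehat G}(C)$ \cite{RZ}.
\item The closure in $\widehat G$ of a finitely generated subgroup is its profinite completion, since $G$ is subgroup separable by M.~Hall's theorem.
\end{enumerate}
Identify $\widehat G_1$ and $\widehat G_2$ with one group $D$. We apply Lemma \ref{lem: matching} with $k=1$, with $\mcA$ the family of finite subgroups, and with splittings $\GG_i$ whose vertex groups are finite. Condition (b) is clear.

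The map in (a) is surjective by (1). For injectivity, take two homomorphisms to $G_i$ with finite image which are conjugate in $D$. By (1) we may assume that they have the same image $C$, and then the conjugating element lies in $N_D(C)$. The centralizer of $C$ is open in $N_D(C)$, so by (2) this element may be chosen in $N_{G_i}(C)$.

For (c), let $\nu(C,S)$ be the number of subgroups of $S$ which are conjugate in $D$ to $C$, where $C,S\leq D$ are finite. Define a linear functional by $\lambda_C[S]=\nu(C,S)/|S|$. Conjugate $C$ into $G_i$, and let $N_i=N_{G_i}(C)$ act on the subtree fixed by $C$ in the tree of $\GG_i$. An orbit of cells $G_i/S$ contributes one $N_i$-orbit for each $S$-conjugacy class of subgroups $C'\leq S$ conjugate to $C$, and the stabilizer has order $|N_S(C')|$. By (1), the reciprocals of these orders add up to $\lambda_C[S]$. Thus $N_i$ is finitely generated, and its rational Euler characteristic is
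\[
\chi(N_i)=\lambda_C\big(\epsilon(\GG_i)\big).
\]
By (2) and (3), $\widehat N_1\cong N_D(C)\cong\widehat N_2$. A sufficiently small open subgroup of this completion meets $N_1$ and $N_2$ in free groups of the same index and the same rank. So $\chi(N_1)=\chi(N_2)$, and every $\lambda_C$ vanishes on $\epsilon(\GG_1)-\epsilon(\GG_2)$. If this difference were non-zero, a subgroup $C$ of largest order occurring in it would give a non-zero value of $\lambda_C$. This proves (c).
\end{proof}

Theorem \ref{thm: classes} follows.
\end{proof}

\section{Null vectors which are not nilpotent}\label{sec: null}

In this section $2\neq0$ in $\kk$. For complexes with equal Euler characteristics we have proved
\[
\text{twin fundamental groups}\ \Longrightarrow\ \text{null pair}\ \Longrightarrow\ \widehat G_1\cong\widehat G_2 ,
\]
and both implications are equivalences for virtually free groups. Neither can be reversed in general.

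\begin{theorem}\label{thm: strict}
\hfill
\begin{enumerate}[label=\normalfont(\roman*)]
\item There is a null pair, with boundary a rose, whose fundamental groups are not twins. For this pair no choice of deformations and boundary makes the difference nilpotent.
\item There are connected $2$-complexes with equal Euler characteristics and with $\widehat G_1\cong\widehat G_2$ which do not form a null pair.
\end{enumerate}
\end{theorem}

Part (i) uses non-Hopfian groups. The group $T$ below is due to Meier \cite{Me}, and the construction of $\psi$ follows the idea behind the groups mapping onto their direct squares in \cite{BM, Me}.

\begin{lemma}\label{lem: groups}
There are finitely presented groups $T\leq C$ and $R$ with the following properties, where $M=C*_TC$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item $T$ normally generates $C$, and there is a surjection $\psi\colon R\to R\times M$.
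\item $R$ is torsion-free. The group $C$ has exactly one conjugacy class of elements of order two, and $M$ has exactly two.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem: groups}]
Let $B=\langle a,t\mid ta^2t^{-1}=a^3\rangle$. The endomorphism $\theta$ with $\theta(a)=a^2$ and $\theta(t)=t$ is surjective, and it kills $w=a\,(tat^{-1})\,a^{-1}(ta^{-1}t^{-1})$. We have $(wt)^n=a\,(tat^{-1}a^{-1}t)^na^{-1}$. So in a reduced word in $t$ and $wt$, consecutive stable letters of opposite sign are separated by exactly $a^{\pm1}$. By Britton's lemma, $t$ and $w$ freely generate a free group.

Take a second copy $\bar B$ of $B$, and let $T$ be the amalgam of $B$ and $\bar B$ defined by $t=\bar w$ and $w=\bar t$. It is torsion-free. Killing $w$ kills $\bar t,\bar a,t,a$ in turn, so $w$ normally generates $T$. Put
\[
S=\langle y,z\mid y^2,z^3\rangle,\qquad C=T*_{w=yz}S .
\]
Since $yz$ normally generates $S$, the element $w$ normally generates both $C$ and $M$. These two groups are obtained from $T$ by attaching one and two copies of $S$, respectively, along infinite cyclic groups. An element of order two fixes a unique vertex of the Bass--Serre tree, and $S$ has one conjugacy class of such elements. This gives the counts in (b).

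Let $R=B*F$, where $F$ is free of large enough finite rank that the inclusion $B\subset M$ extends to a surjection $\sigma\colon R\to M$. Then $R$ is torsion-free. Define $\psi=(\theta*\id,\sigma)\colon R\to R\times M$. Since $\psi(w)=(1,w)$, the normal closure of $w$ in $R$ maps onto $1\times M$. The first coordinate of $\psi$ is surjective, so $\psi$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: strict}]
(i) Put $G_1=R\times C$ and $G_2=R\times M$. They are not twins, by Lemma \ref{lem: groups}(b) and Remark \ref{rem: twins}(ii). Choose $2$-complexes $L_1,L_2$ with these fundamental groups, and add $2$-spheres to make their Euler characteristics equal.

Let $H=R\times T\leq G_1$, and let $\eta\colon H\to G_2$ be the projection to $R$ followed by $\psi$. It is surjective, with kernel $\ker\psi\times T$. A surjection $F_n\to H$ gives maps from $\vee^n\Sp^1$ to $L_1$ and $L_2$. Let $A_1,A_2\in\mcK_n$ be their mapping cylinders. Van Kampen's theorem gives
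\begin{align*}
\pi_1(A_1\cdot A_1)&=G_1*_HG_1=R\times(C*_TC)=G_2,\\
\pi_1(A_1\cdot A_2)&=G_1/\langle\!\langle\ker\eta\rangle\!\rangle=(R/\ker\psi)\times(C/\langle\!\langle T\rangle\!\rangle)\cong G_2,\\
\pi_1(A_2\cdot A_2)&=G_2*_{G_2}G_2=G_2 .
\end{align*}
By Lemma \ref{lem: discs}(ii), $L_1,L_2$ form a null pair. The assertion about nilpotence follows from Theorem \ref{thm: main}.

(ii) Let $G_1$ be trivial, and let $G_2$ be Higman's infinite finitely presented group with no non-trivial finite quotient \cite{Hi}. Choose $L_1,L_2$ with these fundamental groups and equal Euler characteristics. Suppose that they form a null pair, so that \eqref{eq: three} holds. The boundary is non-empty since $G_1\not\cong G_2$. As $L_1'$ is simply connected, $\pi_1(L_1'\cdot L_1')$ is free. On the other hand, $G_2$ is a retract of $\pi_1(L_2'\cdot L_2')$. So $G_2$ is free, a contradiction.
\end{proof}

\begin{remark}
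The groups in the proof of (i) contain $B$ and so are not residually finite. We do not know whether every null pair with residually finite fundamental groups is a square-zero pair.
\end{remark}

\end{document}
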